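\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\arraystretch}{1.4}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Feedback networks, optimal preconditioned quantum linear system solvers, and optimal evaluation of Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast inversion allows a quantum computer to solve $(A+B)x=b$ at a cost that does not depend directly on $\norm{A}$. The solver of Tong, An, Wiebe and Lin has a worst-case cost that is cubic in the block-encoding factor $\alpha_B$ of $B$. The cost remains quadratic when a query-optimal generic solver is applied to their preconditioned system. We give a solver that is optimal in each of the three oracles at once, together with matching lower bounds. The number of queries to $B$ is linear in $\alpha_B$, and the number of preparations of $b$ is independent of $\alpha_B$. The method keeps the oracles separate in a feedback network, whose truncated circuit satisfies an exact residual identity. We also show that $c^\dagger(A+B)^{-1}b$ can be estimated to error $\epsilon$ with $\Or(\alpha_B\norm{x}\norm{y}/\epsilon)$ queries to $B$, where $y$ solves the adjoint system. This bound contains no condition number, and it is optimal at every instance for small $\epsilon$. For a single-particle Green's function with broadening $\eta$ and spectral function at most $\Gamma$, the cost becomes $\Theta(\alpha_B\Gamma/(\eta\epsilon))$, compared with $\wt{\Or}(\alpha_B^3/(\eta^2\epsilon))$ for the original solver and $\wt{\Or}(\alpha_B/(\eta^2\epsilon))$ in the interaction picture. The method extends to matrix elements of other matrix functions.
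\end{abstract}

\section{Introduction}

Given a matrix $H$ and a state $\ket{b}$, the quantum linear system problem (QLSP) asks for a state proportional to $H^{-1}\ket{b}$ \cite{HHL}. For an unstructured block-encoded matrix with condition number $\kappa$, the worst-case cost is now understood. One needs $\Theta(\kappa\log(1/\epsilon))$ queries to the matrix \cite{Costa22,Dalzell,Costa25} and $\Theta(\norm{H^{-1}}/\norm{H^{-1}\ket b})$ preparations of $\ket b$ \cite{LowSu}, and a single algorithm attains both bounds \cite{GJL,Low}. Since $\kappa$ is large in most applications, it is natural to look for savings in the structure of the problem, or in asking for less than the whole solution.

Preconditioning is the classical way to use structure. On a quantum computer it is more delicate, because subnormalization factors multiply when block-encodings are multiplied \cite{LS}. Tong, An, Wiebe and Lin \cite{TAWL} identified a setting in which it provably helps, namely
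\begin{equation}\label{eq:qlsp}
\ket{x}\propto (A+B)^{-1}\ket{b},
\end{equation}
where $\norm{A}$ may be huge, but $A^{-1}$ can be block-encoded directly. They call this fast inversion. Their solver inverts $W=I+A^{-1}B$, which removes $\norm A$ from the cost. In exchange, the worst-case cost is cubic in the block-encoding factor $\alpha_B$ of $B$. This loss erases the benefit of preconditioning in one of their three physical examples, and they ask for solvers with a better dependence on $\alpha_B$.

In this paper we determine the query complexity of \eqref{eq:qlsp} in their model. We also treat the problem behind their main application, which is to estimate a single number $\braket{c|(A+B)^{-1}|b}$. It turns out that this problem is not governed by the condition number of $A+B$, nor by that of $W$.

\subsection{Overview of the results and related works}

\noindent\textit{Preconditioned quantum linear system solver:}

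Let $U'_A$ and $U_B$ be block-encodings of $A^{-1}$ and $B$ with factors $\alpha'_A$ and $\alpha_B$, and let $U_b$ prepare $\ket b$. Suppose that $\norm{W^{-1}}\le1/\sigma$, that $\norm{(A+B)^{-1}}\le\Lambda$, and that $\norm{(A+B)^{-1}\ket b}=\Theta(\xi)$. Our solver (Theorem~\ref{thm:solver}) is compared with earlier ones in Table~\ref{tab:qlsp}. Each of its three query counts is optimal up to a constant factor, even when the other two oracles are free (Theorem~\ref{thm:solver_lower}). The lower bounds hold throughout the range $\max(1,\Lambda/\alpha'_A)\lesssim1/\sigma\le\alpha_B\Lambda$.

\begin{table}[ht]
\centering
\begin{tabular}{p{4.1cm}|c|c|c}
\hline\hline
Algorithm & Queries to $U'_A$ & Queries to $U_B$ & Queries to $U_b$\\
\hline
Tong et al.\ \cite{TAWL} & $\frac{\alpha_A'^2\alpha_B}{\sigma^2\xi}\log\frac{\alpha'_A}{\sigma\xi\epsilon}$ & $\frac{\alpha_A'^2\alpha_B}{\sigma^2\xi}\log\frac{\alpha'_A}{\sigma\xi\epsilon}$ & $\frac{\alpha'_A}{\sigma\xi}$\\
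\hline
Refs.~\cite{GJL,Low} applied to $W$ & $\frac{\alpha'_A}{\sigma}\big(\frac1\xi+\alpha_B\log\frac1\epsilon\big)$ & $\frac{\alpha'_A\alpha_B}{\sigma}\log\frac1\epsilon$ & $\frac{\alpha'_A}{\sigma\xi}$\\
\hline
This work (optimal) & $\frac{\alpha'_A}{\sigma}\big(\frac1\xi+\alpha_B\log\frac1\epsilon\big)$ & $\alpha_B\Lambda\log\frac1\epsilon$ & $\frac{\Lambda}{\xi}$\\
\hline\hline
\end{tabular}
\caption{Query counts for \eqref{eq:qlsp}, up to constant factors. In the second row the right-hand side $A^{-1}\ket b$ is prepared by amplitude amplification, and we do not charge for making that step accurate.}
\label{tab:qlsp}
\end{table}

One can always take $\Lambda\le\alpha'_A/\sigma$, and the ratio of the two sides can be of order $\alpha'_A\alpha_B$. For example, let $\alpha'_A,\Lambda,\xi,\epsilon$ be constants, and let $1/\sigma$ take its worst-case value $\Theta(\alpha_B)$. The three rows then read
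\[
(\alpha_B^3,\ \alpha_B^3,\ \alpha_B),\qquad(\alpha_B^2,\ \alpha_B^2,\ \alpha_B),\qquad(\alpha_B^2,\ \alpha_B,\ 1).
\]
The remaining quadratic term cannot be removed while $U'_A$ is a black box. It becomes linear when the eigendecomposition of $A$ is accessible (Corollary~\ref{cor:normal}). The block-encoding of $(A+B)^{-1}$ improves in the same way, and its subnormalization factor drops from $\Or(\alpha'_A/\sigma)$ to $\Or(\Lambda)$ (Theorem~\ref{thm:block}).

\vspace{1em}
\noindent\textit{Matrix elements and Green's functions:}

Let $x=(A+B)^{-1}\ket b$ and $y=(A+B)^{-\dagger}\ket c$. Given upper bounds on their norms, we estimate $\braket{c|(A+B)^{-1}|b}$ to error $\epsilon$ with $\Or(\alpha_B\norm x\norm y/\epsilon)$ queries to $U_B$, and with corresponding counts for the other oracles (Theorem~\ref{thm:element}). No bound on $\norm{(A+B)^{-1}}$ is needed. In comparison, a Hadamard test on an optimal block-encoding of the inverse costs $\wt\Or(\alpha_B\Lambda^2/\epsilon)$, and an optimal solver followed by overlap estimation costs $\wt\Or(\alpha_B\Lambda\norm x/\epsilon)$. For small $\epsilon$, our counts are optimal at every instance whose matrices are not at the boundary of their block-encodings (Theorem~\ref{thm:element_lower}). To our knowledge the bound is new even without a preconditioner.

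For a Green's function at broadening $\eta$, the quantity $\eta\norm x^2$ is the spectral function. This gives the last row of Table~\ref{tab:green}. By a sum rule, for every Hamiltonian the cost is linear in $1/\eta$ at all frequencies outside a set of small measure. A similar bound holds for rational matrix functions (Theorem~\ref{thm:function}).

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|c}
\hline\hline
 & Algorithm & Queries to $U_\Psi$ & Other queries\\
\hline
depends on $\norm{\hat A}$ & Block-encoded resolvent & $\Or(\frac1{\eta\epsilon})$ & $\wt\Or(\frac{\alpha_H}{\eta^2\epsilon})$\\
 & Optimal solver and overlap & $\wt\Or(\frac1{\eta\epsilon})$ & $\wt\Or(\frac{\alpha_H\sqrt\Gamma}{\eta^{3/2}\epsilon})$\\
\hline
independent of $\norm{\hat A}$ & Tong et al.\ \cite{TAWL}, worst case & $\Or(\frac{\alpha_B}{\eta\epsilon})$ & $\wt\Or(\frac{\alpha_B^3}{\eta^2\epsilon})$\\
 & Interaction picture \cite{LW} & $\Or(\frac1{\eta\epsilon})$ & $\wt\Or(\frac{\alpha_B}{\eta^2\epsilon})$\\
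 & This work & $\Or(\frac{\sqrt\Gamma}{\sqrt\eta\,\epsilon})$ & $\Or(\frac{\alpha_B\Gamma}{\eta\epsilon})$\\
\hline\hline
\end{tabular}
\caption{Cost of one entry of the Green's function of $\hat H=\hat A+\hat B$. Here $U_\Psi$ prepares the ground state, $\alpha_H$ is the block-encoding factor of the shifted Hamiltonian, and $\Gamma\le1/\eta$ bounds the spectral function. The second row assumes that the norm and the phase of the solution are known. The fourth row writes the resolvent as a Laplace transform of the time evolution.}
\label{tab:green}
\end{table}

Three earlier results are closest to this one. Variable-time amplitude estimation \cite{CGJ} finds $\norm x$ to relative error $\epsilon$ with $\wt\Or(\kappa/\epsilon)$ queries. For the imaginary part of a diagonal entry, this already gives our dependence on $\eta$ up to logarithms, with $\alpha_H$ in place of $\alpha_B$. Witness size estimation for span programs \cite{IJ,ARZ} estimates a squared norm at a cost set by positive and negative witnesses, with $1/\epsilon$ scaling in \cite{ARZ}. Dalzell, Li and Su \cite{DLS} prepare the solution state at a cost set by the norm of an adjoint solution. Other recent approaches to Green's functions and response functions can be found in \cite{NB,LTXX}.

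\vspace{1em}
\noindent\textit{Method:}

Our circuit is a transducer in the sense of Belovs, Jeffery and Yolcu \cite{BJY}. The schedule that calls different oracles at different rates is theirs, and so is the argument that bounds the error by the norm of an omitted catalyst. Transducers built from two reflections appear in \cite{BJY,Cornelissen,ARZ}. Low \cite{Low} develops a general theory of feedback networks with per-oracle costs, and obtains logarithmic precision dependence by analytic continuation. An et al.\ \cite{ADSZZ} obtain it by extrapolation. Enlarging a linear system to avoid composing block-encodings is used in \cite{BHK}. Calling $U_b$ only in a constant-accuracy stage is an idea of Gao, Ji and Liu \cite{GJL}. Pairing a residual with an adjoint solution is classical in numerical analysis \cite{BR}.

The ingredient we add is an exact identity for the truncated circuit, Lemma~\ref{lem:circuit}(a). The amplitude left in the circuit at the end is precisely the residual of the linear system. For a suitable network, this turns a constant-accuracy circuit into an exact factorization of the inverse through a matrix with constant condition number.

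\subsection{Notations}

All oracles act on $m$ ancilla qubits and $n$ system qubits, and $N=2^n$. We write $\ket0$ for $\ket{0^{m+n}}$ and $\Pi=\bra{0^m}\otimes I$. A unitary $U$ is an $(\alpha,m,\epsilon)$-block-encoding of $X$ if $\norm{X-\alpha\Pi U\Pi^\dagger}\le\epsilon$. Rectangular matrices are padded with zeros. As in \cite{TAWL}, the input oracles are exact:
\[
\alpha'_A\Pi U'_A\Pi^\dagger=A^{-1},\qquad\alpha_B\Pi U_B\Pi^\dagger=B,\qquad\Pi U_b\ket0=\ket b,\qquad\Pi U_c\ket0=\ket c.
\]
The vectors $\ket b$ and $\ket c$ may have norm less than one. A query is a call to an oracle or its inverse, possibly controlled. We take $\epsilon,\delta\le1/3$ whenever they appear in a logarithm, and $\wt\Or$ hides logarithmic factors.

The matrices $A$ and $A+B$ are invertible and need not be Hermitian. We put
\[
R=(A+B)^{-1},\qquad W=I+A^{-1}B,\qquad\text{so that}\qquad R=W^{-1}A^{-1},\quad W^{-1}=RA=I-RB.
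\]
The numbers $\Lambda\ge\norm R$ and $1/\sigma\ge\norm{W^{-1}}$ are known bounds ($\sigma$ is called $\wt\sigma_{\min}$ in \cite{TAWL}). By these identities, $\Lambda=\alpha'_A/\sigma$ is valid given $\sigma$, and $1/\sigma=1+\alpha_B\Lambda$ is valid given $\Lambda$. We therefore assume $\Lambda\le\alpha'_A/\sigma$. We also assume $\alpha_B\Lambda\ge1$, increasing $\alpha_B$ if necessary.

We use the standard rules for products and linear combinations of block-encodings, and one consequence of the quantum singular value transformation \cite{GSLW} (see also \cite[Appendix B]{TAWL}). If $Z$ has an exact block-encoding with factor $\Or(1)$ and $\norm{Z^{-1}}=\Or(1)$, then $\Or(\log(1/\epsilon))$ queries to it give a block-encoding of $Z^{-1}$ with factor $\Or(1)$ and error $\epsilon$.

\subsection{Organization of this paper}

Section~\ref{sec:network} introduces feedback networks and their circuits. Section~\ref{sec:qlsp} applies them to the inverse of $A+B$, to the QLSP, and to matrix elements. Green's functions are treated in Section~\ref{sec:green}, and other matrix functions in Section~\ref{sec:function}. We conclude in Section~\ref{sec:discuss}. The lower bounds are proved in the appendices.

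\section{Feedback networks}\label{sec:network}

The system $(A+B)x=b$ is equivalent to the pair of equations $x=A^{-1}w$ and $w=b-Bx$, in which each oracle appears once. Forming the product $A^{-1}B$ would force the two oracles to be called equally often. We keep them apart instead.

\begin{defn}[Network]
Let $U_1,\dots,U_r$ be unitary oracles, where $r=\Or(1)$ and $U_j$ acts on a space $\mc K_j$. A network is a matrix $\mc M$, independent of the oracles, for which the equations
\begin{equation}\label{eq:network}
(v,p_1,\dots,p_r)=\mc M(u,q_1,\dots,q_r),\qquad q_j=U_jp_j+e_j
\end{equation}
have a unique solution for every input $u$ and all residuals $e_j\in\mc K_j$. We call $(p_j,q_j)$ the $j$-th port. The response $F$, the forward maps $X_j$ and the adjoint maps $Y_j$ are defined by
\begin{equation}\label{eq:response}
v=Fu+\sum_jY_j^\dagger e_j,\qquad\qquad p_j=X_ju\quad\text{if all residuals vanish}.
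\end{equation}
\end{defn}

Suppose that we know positive numbers $\mu_j,\mu'_j$ with
\begin{equation}\label{eq:mu}
\norm{X_j(I+F^\dagger F)^{-1}}\le\mu_j,\qquad\norm{Y_j}\le\mu'_j,\qquad\text{and put}\quad K_j=\mu_j\mu'_j .
\end{equation}
Any upper bound on $\norm{X_j}$ can serve as $\mu_j$. A small change $\delta U_j$ changes $F$ by $Y_j^\dagger\,\delta U_j\,X_j$ to first order, so we call $K_j$ the sensitivity of port $j$.

\subsection{Quantum circuit construction}

\begin{lem}\label{lem:circuit}
Let $0<\nu<1$. There are operators $C$, $P$ and $E_1,\dots,E_r$, and known numbers $0<\nu_j\le\nu/\sqrt{2r}$, with the following properties.
\begin{enumerate}
\item[(a)] The identity $P=F(I+C)+\sum_j\nu_j\,(Y_j^\dagger/\mu'_j)\,E_j$ holds exactly.
\item[(b)] $\norm{I+C-2(I+F^\dagger F)^{-1}}\le\nu$ and $\norm{P-2F(I+F^\dagger F)^{-1}}\le\nu$.
\item[(c)] $C$ and $P$ have exact block-encodings with factor $1$ that make at most $16rK_j/\nu^2$ queries to $U_j$, for all $j$ simultaneously. The same holds for each $E_i$, with one more query to $U_i$.
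\end{enumerate}
\end{lem}

\begin{proof}
\emph{Balancing.} Replace $(p_j,q_j)$ by $\lambda_j(p_j,q_j)$, where $\lambda_j=\sqrt{\mu'_j/\mu_j}$. This gives a network with the same response and with maps $\wt X_j=\lambda_jX_j$ and $\wt Y_j=Y_j/\lambda_j$. Both bounds in \eqref{eq:mu} become $\sqrt{K_j}$. We work with this network. Let $Q_j\ge1$ be the least power of two with $Q_j\ge4rK_j/\nu^2$, and put
\[
T=\max_jQ_j,\qquad d_j=T/Q_j,\qquad\nu_j=\sqrt{2K_j/Q_j}.
\]

\emph{The circuit.} Let $\mc V$ be the direct sum space with coordinates $(u,v,p_1,q_1,\dots,p_r,q_r)$. We call $(u,v)$ the public part of a vector, and a superscript $j$ denotes its part in port $j$. Let $\mc L\subset\mc V$ be the subspace defined by the first equation of \eqref{eq:network}. It does not depend on the oracles. By \eqref{eq:response}, every vector of $\mc L$ satisfies
\begin{equation}\label{eq:onL}
v=Fu+\sum_j\wt Y_j^\dagger(q_j-U_jp_j).
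\end{equation}
Let $S$ be the reflection that equals $I$ on $\mc L$ and $-I$ on $\mc L^\perp$. On port $j$ define the reflection $O_j(p,q)=(U_j^\dagger q,U_jp)$, which costs two queries.

Add a clock register $\CC^T$, and start from $T^{-1/2}\sum_t\ket t\otimes(u,0,\dots,0)$. For $t=0,\dots,T-1$ do the following.
\begin{enumerate}
\item For each $j$ such that $t$ is a positive multiple of $d_j$, apply $O_j$ to port $j$ and, on that port only, add $d_j$ to the clock modulo $T$.
\item Apply $S$ controlled on the clock being $t$.
\end{enumerate}
By induction, during step 2 port $j$ is supported on the window of clock values $\{kd_j,\dots,(k+1)d_j-1\}$ that contains $t$. Let $a_t\in\mc V$ be the vector on which $S$ acts at time $t$, and let $a'_t=Sa_t$. The public part of $a_t$ is $(u,0)/\sqrt T$, and
\begin{equation}\label{eq:recursion}
a_t^j=0\quad(t<d_j),\qquad a_t^j=O_j\,a_{t-d_j}'^{\,j}\quad(t\ge d_j).
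\end{equation}
The final state holds the public parts of all $a'_t$, and it holds $a_t'^{\,j}$ for $t\ge T-d_j$. Define
\[
(Cu,Pu)=\frac1{\sqrt T}\sum_t(\text{public part of }a'_t),\qquad
(\bar p_j,\bar q_j)=\frac1{\sqrt{d_j}}\sum_{t\ge T-d_j}a_t'^{\,j},\qquad
E_ju=\frac{\bar q_j-U_j\bar p_j}{\sqrt2}.
\]
The vectors $Cu$, $Pu$ and $(\bar p_j,\bar q_j)$ are obtained from the final state by Hadamard gates on clock qubits and a projection onto basis states. For $E_ju$ we also apply $U_j$ to the first half of the port, followed by a Hadamard gate between the two halves. The reflection $O_j$ is used $Q_j-1\le8rK_j/\nu^2$ times. This proves (c).

\emph{Proof of (a).} Since $S$ is a reflection, $a_t+a'_t\in\mc L$. Hence $s=T^{-1/2}\sum_t(a_t+a'_t)$ lies in $\mc L$. Its public part is $(u+Cu,Pu)$, and \eqref{eq:recursion} gives
\[
s^j=(I+O_j)\frac1{\sqrt T}\sum_{t<T-d_j}a_t'^{\,j}+\frac1{\sqrt{Q_j}}(\bar p_j,\bar q_j).
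\]
Every vector $(p,q)$ in the range of $I+O_j$ satisfies $q=U_jp$. The residual $q_j-U_jp_j$ of $s$ is therefore $\sqrt{2/Q_j}\,E_ju$. Now apply \eqref{eq:onL} to $s$, and note that $\sqrt{2/Q_j}\,\wt Y_j=\nu_jY_j/\mu'_j$.

\emph{Proof of (b).} Let $\norm u=1$, $\phi=(I+F^\dagger F)^{-1}u$ and $\psi=F\phi$, so that $\norm\psi\le1/2$. Consider
\[
k_+=\big(\phi,\ \psi,\ (\wt X_j\phi,\,U_j\wt X_j\phi)_j\big),\qquad
k_-=\big(F^\dagger\psi,\ -\psi,\ (-U_j^\dagger\wt Y_j\psi,\,\wt Y_j\psi)_j\big).
\]
We have $k_+\in\mc L$ by definition, and $k_-\perp\mc L$ by \eqref{eq:onL}. Also $O_jk_\pm^j=\pm k_\pm^j$. It follows that
\[
S(k_++k_-)=k_+-k_-,\qquad O_j(k_+-k_-)^j=(k_++k_-)^j .
\]
The public parts of $k_++k_-$ and $k_+-k_-$ are $(u,0)$ and $(2\phi-u,2\psi)$. Suppose that we add $T^{-1/2}\sum_j\sum_{t<d_j}\ket t\otimes(k_++k_-)^j$ to the initial state. Then $a_t=(k_++k_-)/\sqrt T$ for all $t$, and $(Cu,Pu)$ is replaced by $(2\phi-u,2\psi)$. The added vector has squared norm
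\[
\sum_j\frac{2\norm{\wt X_j\phi}^2+2\norm{\wt Y_j\psi}^2}{Q_j}\le\sum_j\frac{4K_j}{Q_j}\le\nu^2 .
\]
Since the circuit is unitary, (b) follows.
\end{proof}

\begin{rem}[Gate count]\label{rem:gates}
In Sections~\ref{sec:qlsp} and \ref{sec:green}, the blocks of $\mc M$ are scalar multiples of $I$, $\Pi$, $\Pi^\dagger$, $\Pi^\dagger\Pi$, $\ket0$ and $\bra0$. We store $\mc V$ in $m+n$ qubits and a label register of constant size. Then $S$ applies one of three fixed unitaries to the label, according to whether the ancilla qubits and the system qubits are all zero. The circuit therefore has $\Or(T(n+m+\log T))$ one- and two-qubit gates, where $T=\Or(1+\max_jK_j/\nu^2)$.
\end{rem}

\subsection{Estimating a scalar response}

Let $u$ and $v$ be scalars, and let $\mu_j\ge\norm{X_j}$. Taking $\nu=\epsilon$ in Lemma~\ref{lem:circuit} would cost $K_j/\epsilon^2$ queries. It is better to keep $\nu$ constant and to magnify the output.

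Suppose that we hold an estimate $\hat F$ with $|F-\hat F|\le\Delta$. Replace the output $v$ by $(v-\hat Fu)/\Delta$. The new network has response $F'=(F-\hat F)/\Delta$ with $|F'|\le1$, and its sensitivities are $K_j/\Delta$. Apply Lemma~\ref{lem:circuit} with $\nu=1/20$, and estimate the complex numbers $C$ and $P$ to within $1/20$ by Hadamard tests. This takes $\Or(\log(1/\delta'))$ runs for failure probability $\delta'$. Put $\theta=2/(1+|F'|^2)\ge1$. By (b), the estimates satisfy $|1+\hat C-\theta|\le1/10$ and $|\hat P-\theta F'|\le1/10$. Hence
\[
\left|\frac{\hat P}{1+\hat C}-F'\right|=\frac{|\hat P-F'(1+\hat C)|}{|1+\hat C|}\le\frac{2/10}{9/10}<\frac12,
\]
and $\hat F+\Delta\hat P/(1+\hat C)$ is within $\Delta/2$ of $F$.

If $|F|\le F_0$, we start from $\hat F=0$ and use $\Delta=2^k\epsilon$ and $\delta'=2^{-k}\delta$ for $k=\lceil\log_2(F_0/\epsilon)\rceil,\dots,1$. The total failure probability is at most $\delta$. By (c), the number of queries to $U_j$ is at most a constant times $\sum_{k\ge1}(k+\log(1/\delta))K_j/(2^k\epsilon)$. We have proved the following.

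\begin{prop}\label{prop:scalar}
Consider a network with scalar input and output, and suppose that $\norm{X_j}\le\mu_j$, $\norm{Y_j}\le\mu'_j$ and some bound on $|F|$ are known. Then $F$ can be estimated to error $\epsilon$, with probability at least $1-\delta$, using $\Or(K_j\epsilon^{-1}\log(1/\delta))$ queries to $U_j$ for all $j$ simultaneously.
\end{prop}

\section{Optimal preconditioned QLSP solver}\label{sec:qlsp}

All networks in this section contain the same loop. It has a port $A$ with oracle $U'_A$, a port $B$ with oracle $U_B$, and two sources $h_1,h_2\in\CC^N$:
\begin{equation}\label{eq:loop}
w=h_1-\alpha_B\Pi q_B,\qquad x=h_2+\alpha'_A\Pi q_A,\qquad p_A=\Pi^\dagger w,\qquad p_B=\Pi^\dagger x .
\end{equation}
Substituting $q_j=U_jp_j+e_j$ gives $w=h_1-Bx-\alpha_B\Pi e_B$ and $x=h_2+A^{-1}w+\alpha'_A\Pi e_A$. Since $W$ is invertible, there is a unique solution, namely
\begin{equation}\label{eq:loopsol}
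x=R\,(h_1-\alpha_B\Pi e_B)+W^{-1}(h_2+\alpha'_A\Pi e_A).
\end{equation}
A residual at port $B$ is thus amplified by $R$, and one at port $A$ by $W^{-1}$. This difference is the reason for the different query counts.

\subsection{Block-encoding the inverse}

We encode $R$ and $W^{-1}$ together, so that every residual acts like a change of the input. Take $u=(u_1,u_2)$, $h_1=u_1/\Lambda$, $h_2=\sigma u_2$ and $v=x$. By \eqref{eq:loopsol},
\[
F=\begin{bmatrix}R/\Lambda&\sigma W^{-1}\end{bmatrix},\qquad\norm F\le\sqrt2 .
\]
We may choose $\mu'_B=\alpha_B\Lambda$ and $\mu'_A=\alpha'_A/\sigma$, and then
\begin{equation}\label{eq:closure}
\frac{Y_B^\dagger}{\mu'_B}=-\frac R\Lambda\Pi=F\begin{bmatrix}-\Pi\\0\end{bmatrix},\qquad
\frac{Y_A^\dagger}{\mu'_A}=\sigma W^{-1}\Pi=F\begin{bmatrix}0\\\Pi\end{bmatrix}.
\end{equation}
Without residuals, $x=Fu$ and $w=u_1/\Lambda-BFu$. Since $\norm{F(I+F^\dagger F)^{-1}}\le1/2$ and $1/\Lambda\le\alpha_B$, we may choose $\mu_B=1$ and $\mu_A=2\alpha_B$. Thus $K_B=\alpha_B\Lambda$ and $K_A=2\alpha'_A\alpha_B/\sigma$, and both are at least $1$.

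Apply Lemma~\ref{lem:circuit} with $\nu=1/12$. By \eqref{eq:closure}, identity (a) becomes the exact factorization
\[
P=FZ,\qquad Z=I+C+\begin{bmatrix}-\nu_B\Pi E_B\\\nu_A\Pi E_A\end{bmatrix}.
\]
By (b), and since $\nu_A,\nu_B\le\nu/2$, the matrix $Z$ is within $1/6$ of $2(I+F^\dagger F)^{-1}\succeq\frac23I$. Hence $\norm{Z^{-1}}\le2$. By (c), $Z$ is a linear combination of four exact block-encodings, with total weight at most $3$. We can therefore invert $Z$ with $\Or(\log(1/\epsilon))$ uses of the circuit, and obtain $F=PZ^{-1}$ with factor $\Or(1)$ and error $\epsilon$. Selecting either block of $F$ gives the following theorem.

\begin{thm}[Block-encoding of the inverse]\label{thm:block}
There is an $(\Or(\Lambda),m',\Lambda\epsilon)$-block-encoding of $(A+B)^{-1}$, and an $(\Or(1/\sigma),m',\epsilon/\sigma)$-block-encoding of $W^{-1}$, each using
\[
\Or\Big(\frac{\alpha'_A\alpha_B}{\sigma}\log\frac1\epsilon\Big)\text{ queries to }U'_A\qquad\text{and}\qquad\Or\Big(\alpha_B\Lambda\log\frac1\epsilon\Big)\text{ queries to }U_B .
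\]
Here $m'=\Or(m+\log(2\alpha'_A\alpha_B/\sigma))$.
\end{thm}

\subsection{Solving the linear system}

Amplitude amplification would multiply these costs by $\Lambda/\xi$. To avoid this, we make $U_b$ a third port. For a scalar input $u$ and a parameter $\xi>0$, set
\[
p_b=u\ket0,\qquad h_1=\Pi q_b/\xi,\qquad h_2=0,\qquad v=x .
\]
The response is the vector $F=R\ket b/\xi$. The adjoint maps of ports $A$ and $B$ are as before, and $Y_b^\dagger=R\Pi/\xi$, so we take $\mu'_b=\Lambda/\xi$. Without residuals, $w=(\ket b/\xi-BF)u$. Whatever the value of $\norm F$, we may take $\mu_b=\mu_B=1$ and $\mu_A=1/\xi+\alpha_B$. This gives
\begin{equation}\label{eq:Ksolver}
K_A=\frac{\alpha'_A}{\sigma}\Big(\frac1\xi+\alpha_B\Big),\qquad K_B=\alpha_B\Lambda,\qquad K_b=\frac\Lambda\xi .
\end{equation}
Apply Lemma~\ref{lem:circuit} with $\nu=1/12$. Now $C$ is a scalar, while $P$ and the $E_j$ are vectors, and identity (a) reads
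\begin{equation}\label{eq:refine}
(1+C)\frac{R\ket b}{\xi}=P+\nu_B\frac R\Lambda\Pi E_B-\nu_b\frac R\Lambda\Pi E_b-\nu_A\,\sigma W^{-1}\Pi E_A .
\end{equation}
The left-hand side is an exact multiple of the solution. If $1/2\le\norm F\le2$, then (b) gives $\norm P\ge4/5-\nu$. The norm of \eqref{eq:refine} is then at least $4/5-\nu-3\nu/\sqrt6>1/2$.

We prepare the right-hand side as a linear combination of four terms. For $R/\Lambda$ and $\sigma W^{-1}$ we use Theorem~\ref{thm:block} with error $\epsilon/4$, which makes no query to $U_b$. The resulting vector has subnormalization factor $\Or(1)$ and is within $\epsilon/4$ of \eqref{eq:refine}. Postselection therefore succeeds with probability $\Omega(1)$, and the normalized state has error at most $\epsilon$. A constant number of repetitions gives our main result.

\begin{thm}[Preconditioned linear system solver]\label{thm:solver}
Suppose that a number $\xi$ with $\xi/2\le\norm{(A+B)^{-1}\ket b}\le2\xi$ is known. There is an algorithm that reports success with probability at least $2/3$, and then outputs a state within $\epsilon$ of the normalized solution of \eqref{eq:qlsp}, up to a global phase. It uses
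\begin{enumerate}
\item $\Or\big(\frac{\alpha'_A}{\sigma}\big(\frac1\xi+\alpha_B\log\frac1\epsilon\big)\big)$ queries to $U'_A$,
\item $\Or\big(\alpha_B\Lambda\log\frac1\epsilon\big)$ queries to $U_B$,
\item $\Or(\Lambda/\xi)$ queries to $U_b$.
\end{enumerate}
\end{thm}

The next theorem is proved in Appendix~\ref{app:solver}. Its conditions are, up to constants, the relations $\Lambda\le\alpha'_A/\sigma$, $1/\sigma\le1+\alpha_B\Lambda$ and $\xi\le2\Lambda$ that can always be assumed, together with $\sigma\le1$.

\begin{thm}[Lower bounds]\label{thm:solver_lower}
Let $256\max(1,\Lambda/\alpha'_A)\le1/\sigma\le\alpha_B\Lambda$, $\xi\le\Lambda/256$ and $\epsilon\le1/256$. Suppose that an algorithm has the output guarantee of Theorem~\ref{thm:solver} on all inputs with these parameters, in all dimensions. Then its worst-case number of queries to each oracle is at least a universal constant times the corresponding expression in that theorem. This holds regardless of the number of queries to the other two oracles.
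\end{thm}

Fast inversion often comes from an eigendecomposition $A=VDV^\dagger$, with a circuit for the unitary $V$ and an oracle $O_D$ for the diagonal entries. Any function of $A$ that is bounded by $\alpha$ can then be block-encoded with factor $\alpha$, using $\Or(1)$ queries to $V$ and $O_D$ and a controlled rotation \cite{TAWL}. Let $\Phi=V\operatorname{diag}(D_{ii}/|D_{ii}|)V^\dagger$, and write
\[
A+B=(A+\alpha_B\Phi)+(B-\alpha_B\Phi).
\]
The eigenvalues of the first term have modulus at least $\alpha_B$. The new splitting therefore has block-encoding factors $1/\alpha_B$ and $2\alpha_B$, and we may take $1/\sigma=3\alpha_B\Lambda$.

\begin{cor}\label{cor:normal}
If $A$ is normal and accessed through $V$ and $O_D$, then item 1 of Theorem~\ref{thm:solver} can be replaced by $\Or(\Lambda/\xi+\alpha_B\Lambda\log(1/\epsilon))$ queries to $V$ and $O_D$.
\end{cor}

After this shift $\alpha'_A/\sigma=3\Lambda$, so the last two rows of Table~\ref{tab:qlsp} take the same form. In this special case the gain comes from the choice of the shift.

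\begin{rem}[Unknown solution norm]\label{rem:norm}
The sensitivities \eqref{eq:Ksolver} are valid for any trial value $\xi$. By Lemma~\ref{lem:circuit}(b), $\Re C\ge3/5-1/12$ if $\norm{R\ket b}\le\xi/2$, and $\Re C\le1/12$ if $\norm{R\ket b}\ge\xi$. A Hadamard test distinguishes these cases. We try $\xi=\Lambda/2,\Lambda/4,\dots$ until the test reports the second case, at which point $\xi/2<\norm{R\ket b}\le2\xi$. Up to logarithmic factors, this search costs \eqref{eq:Ksolver}, independently of $\epsilon$.
\end{rem}

\subsection{Matrix elements of the inverse}

To estimate $g=\braket{c|R|b}$, we add a fourth port $c$ with oracle $U_c^\dagger$, and set
\[
p_b=u\ket0,\qquad h_1=\Pi q_b,\qquad h_2=0,\qquad p_c=\Pi^\dagger x,\qquad v=\bra0q_c .
\]
Put $y=R^\dagger\ket c$. From \eqref{eq:loopsol} and $W^{-1}=RA$ we find
\[
v=gu+y^\dagger\Pi e_b-\alpha_B\,y^\dagger\Pi e_B+\alpha'_A(A^\dagger y)^\dagger\Pi e_A+\bra0e_c .
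\]
For $u=1$ and no residuals, $x=R\ket b$ and $w=Ax$. The pairs $(\norm{X_j},\norm{Y_j})$ for the ports $A,B,b,c$ are therefore
\[
(\norm{Ax},\ \alpha'_A\norm{A^\dagger y}),\qquad(\norm x,\ \alpha_B\norm y),\qquad(1,\ \norm y),\qquad(\norm x,\ 1).
\]
Since $|g|\le\norm x$, Proposition~\ref{prop:scalar} applies.

\begin{thm}[Matrix elements]\label{thm:element}
Let $x=(A+B)^{-1}\ket b$ and $y=(A+B)^{-\dagger}\ket c$, and suppose that bounds
\begin{equation}\label{eq:promise}
\norm x\le\xi_b,\qquad\norm y\le\xi_c,\qquad\norm{Ax}\le\zeta_b,\qquad\norm{A^\dagger y}\le\zeta_c
\end{equation}
are known. Then $\braket{c|(A+B)^{-1}|b}$ can be estimated to error $\epsilon$, with probability at least $1-\delta$, using $\Or(K_j\epsilon^{-1}\log(1/\delta))$ queries to $U'_A$, $U_B$, $U_b$ and $U_c$ respectively, where
\[
K_A=\alpha'_A\zeta_b\zeta_c,\qquad K_B=\alpha_B\xi_b\xi_c,\qquad K_b=\xi_c,\qquad K_c=\xi_b .
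\]
\end{thm}

Since $Ax=\ket b-Bx$ and $A^\dagger y=\ket c-B^\dagger y$, one can always take $\zeta_b=1+\alpha_B\xi_b$ and $\zeta_c=1+\alpha_B\xi_c$. Neither $\Lambda$ nor $\sigma$ is used. For a single matrix $H$ with block-encoding factor $\alpha$, the choice $A=\alpha I$ and $B=H-\alpha I$ gives $\braket{c|H^{-1}|b}$ with $\Or(\alpha\xi_b\xi_c/\epsilon)$ matrix queries, however ill-conditioned $H$ is. The following converse is proved in Appendix~\ref{app:perturb}.

\begin{thm}[Optimality at every instance]\label{thm:element_lower}
Fix an input with $\norm{A^{-1}}\le\alpha'_A/2$, $\norm B\le\alpha_B/2$ and unit vectors $\ket b,\ket c$. Let $\xi_b,\xi_c,\zeta_b,\zeta_c$ be twice the norms that they bound. There is an $\epsilon_0>0$, depending on this input, such that the following holds for $\epsilon\le\epsilon_0$. Any algorithm that achieves error $\epsilon$ with probability $2/3$ on all inputs satisfying \eqref{eq:promise} makes $\Omega(K_j/\epsilon)$ queries to each of the four oracles. The implied constant is universal.
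\end{thm}

\section{Evaluating Green's functions of quantum many-body systems}\label{sec:green}

Let $\hat H=\hat A+\hat B$ be a number-conserving fermionic Hamiltonian. As in \cite{TAWL}, $\hat A=VDV^\dagger$ is accessed through $V$ and $O_D$, and $U_B$ block-encodes $\hat B$ with factor $\alpha_B$. Let $U_\Psi$ prepare the $N_e$-electron ground state $\ket{\Psi_0}$, whose energy $E_0$ is known. For $z=\omega+\I\eta$ with $0<\eta\le\alpha_B$, consider
\[
G_{ij}(z)=\braket{\Psi_0|\hat a_i\,R(z)\,\hat a_j^\dagger|\Psi_0},\qquad R(z)=(z+E_0-\hat H)^{-1}.
\]
The hole part of the Green's function and the case $\Im z<0$ are handled in the same way. Since $R(z)$ is normal and $R(z)^\dagger-R(z)=2\I\eta R(z)^\dagger R(z)$, the spectral function satisfies
\begin{equation}\label{eq:ward}
\Gamma_j(z):=-\Im G_{jj}(z)=\eta\norm{R(z)\hat a_j^\dagger\ket{\Psi_0}}^2=\eta\norm{R(z)^\dagger\hat a_j^\dagger\ket{\Psi_0}}^2 .
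\end{equation}

\subsection{Preconditioned Green's function solver}

The vectors $\ket b=\hat a_j^\dagger\ket{\Psi_0}$ and $\ket c=\hat a_i^\dagger\ket{\Psi_0}$ each cost one query to $U_\Psi$, because a creation operator has an exact block-encoding with factor $1$. We write $z+E_0-\hat H=A+B$ with
\[
A=z+E_0+\I\alpha_B-\hat A,\qquad B=-\hat B-\I\alpha_B .
\]
This is the shift of \cite{TAWL}, with size $\alpha_B$ in place of $1$. The factors of $A^{-1}$ and $B$ are $1/\alpha_B$ and $2\alpha_B$. Let $\Gamma\ge\max(\Gamma_i,\Gamma_j,\eta/\alpha_B^2)$. By \eqref{eq:ward} we may take $\xi_b=\xi_c=\sqrt{\Gamma/\eta}\ge1/\alpha_B$ and $\zeta_b=\zeta_c=3\alpha_B\xi_b$. Theorem~\ref{thm:element} then has $K_A=9\alpha_B\Gamma/\eta$ and $K_B=2\alpha_B\Gamma/\eta$.

\begin{thm}\label{thm:green}
Given $\Gamma\ge\max(\Gamma_i(z),\Gamma_j(z),\eta/\alpha_B^2)$, the entry $G_{ij}(z)$ can be estimated to error $\epsilon$, with probability at least $1-\delta$, using
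\begin{enumerate}
\item $\Or\big(\frac{\alpha_B\Gamma}{\eta\epsilon}\log\frac1\delta\big)$ queries to $V$, $O_D$ and $U_B$,
\item $\Or\big(\frac1\epsilon\sqrt{\Gamma/\eta}\,\log\frac1\delta\big)$ queries to $U_\Psi$.
\end{enumerate}
The choice $\Gamma=1/\eta$ is always valid.
\end{thm}

The value $1/\eta$ is only reached near a peak that carries a constant fraction of the spectral weight. Indeed, \eqref{eq:ward} and the spectral theorem give $\int\Gamma_j(\omega+\I\eta)\,\mathrm d\omega=\pi\norm{\hat a_j^\dagger\ket{\Psi_0}}^2\le\pi$. By Markov's inequality, $\max(\Gamma_i,\Gamma_j)>\Gamma$ only on a set of frequencies of measure at most $2\pi/\Gamma$.

\begin{cor}
Let $0<\chi\le\alpha_B$. For every Hamiltonian, the choice $\Gamma=2\pi/\chi$ is valid for all $\omega$ outside a set of measure at most $\chi$. At constant $\delta$, the two costs in Theorem~\ref{thm:green} are then $\Or(\alpha_B/(\chi\eta\epsilon))$ and $\Or(1/(\sqrt{\chi\eta}\,\epsilon))$.
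\end{cor}

\begin{rem}
The bound $\Gamma$ need not be known in advance. Run the search of Remark~\ref{rem:norm} on $\ket b$ and $\ket c$ together, with $\Lambda=1/\eta$ and $1/\sigma=3\alpha_B/\eta$. Stop when either test reports a large norm, or when $\xi$ falls below $1/\alpha_B$. This finds a valid $\Gamma=\Or(\max(\Gamma_i,\Gamma_j,\eta/\alpha_B^2))$. Up to logarithms it costs $\alpha_B/\eta$ queries to $V,O_D,U_B$ and $1/\sqrt{\eta\Gamma}$ queries to $U_\Psi$, which is the cost of Theorem~\ref{thm:green} at $\epsilon=\Gamma$.

The algorithm does not use that $\ket{\Psi_0}$ is an eigenstate. If the prepared state has trace-distance error $\varsigma$ and the energy has error $\varsigma'$, the theorem applies to these data, and the result changes by at most $2\varsigma/\eta+\varsigma'/\eta^2$.
\end{rem}

The dependence on $\alpha_B$, $\Gamma$, $\eta$ and $\epsilon$ is optimal as soon as the precision resolves the spectral function. The proof is in Appendix~\ref{app:perturb}.

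\begin{prop}\label{prop:green_lower}
Fix a Hamiltonian with $\norm{\hat B}\le\alpha_B/2$, put $\Gamma_*=\sqrt{\Gamma_i(z)\Gamma_j(z)}$, and let $\epsilon\le\Gamma_*/16$. There is a Hermitian, number-conserving perturbation of $\hat B$ that leaves $\ket{\Psi_0}$ and $E_0$ unchanged and at most doubles $\Gamma_i$ and $\Gamma_j$, with the following property. Any algorithm that estimates $G_{ij}(z)$ to error $\epsilon$ with probability $2/3$ for both Hamiltonians, using $U_B$ as a black box, makes $\Omega(\alpha_B\Gamma_*/(\eta\epsilon))$ queries to $U_B$.
\end{prop}

\subsection{Examples}

We take the splittings and the block-encoding factors from \cite[Section 4.3]{TAWL}. In this subsection $N$ is the number of sites or orbitals. For the Hubbard model with hopping $t$ and interaction $U$, the count $\wt\Or(N^3\min(|t|,|U|)^3/(\eta^2\epsilon))$ obtained there becomes $\Or(N\min(|t|,|U|)\Gamma/(\eta\epsilon))$. For the Schwinger model with couplings $x$ and $\mu$, the count $\wt\Or((x+\mu)^3N^3/(\eta^2\epsilon))$ becomes $\Or((x+\mu)N\Gamma/(\eta\epsilon))$, still independently of the gauge field cutoff.

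For the planewave dual basis with cell volume $\Omega$, the count $\wt\Or(N^5/(\Omega^2\eta^2\epsilon))$ was worse than the $N^{7/3}$ scaling without preconditioning. It now becomes $\Or(N^{5/3}\Gamma/(\Omega^{2/3}\eta\epsilon))$. In all three models the interaction picture also gives a linear dependence on $\alpha_B$. Relative to that approach, our cost is multiplied by $\eta\Gamma\le1$ and has no logarithmic factors.

\section{Matrix elements of matrix functions}\label{sec:function}

Let $A=VDV^\dagger$ and $B$ be Hermitian, and let $H=A+B$. A discretized contour integral or a pole expansion leads to a function
\[
f(\lambda)=\sum_k\frac{\varrho_k}{z_k-\lambda},\qquad\eta_k=|\Im z_k|>0,
\]
with finitely many terms. Suppose that we know $f_0\ge\norm{f(H)}$, and bounds $\xi_k$ on both $\norm{(z_k-H)^{-1}\ket b}$ and $\norm{(z_k-H)^{-1}\ket c}$. Since the resolvent is normal, $\xi_k$ also bounds the adjoint solution.

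We split $z_k-H$ into $A_k=z_k\pm\I\alpha_B-A$ and $B_k=-B\mp\I\alpha_B$, with the upper signs when $\Im z_k>0$. The factors of $A_k^{-1}$ and $B_k$ are $1/(\alpha_B+\eta_k)$ and $2\alpha_B$. Take one copy of the loop \eqref{eq:loop} for each pole. All copies have $h_1=\Pi q_b$ and $h_2=0$, and we set $p_b=u\ket0$, $p_c=\Pi^\dagger\sum_k\varrho_kx_k$ and $v=\bra0q_c$. The response is $\braket{c|f(H)|b}$, and we may take $K_b=K_c=f_0$. As in Section~\ref{sec:qlsp}, the two ports of copy $k$ have sensitivities
\[
K_{B,k}=2\alpha_B|\varrho_k|\xi_k^2,\qquad K_{A,k}=\frac{|\varrho_k|(1+2\alpha_B\xi_k)^2}{\alpha_B+\eta_k}\le\frac{2|\varrho_k|}{\alpha_B+\eta_k}+8\alpha_B|\varrho_k|\xi_k^2 .
\]
Rescale each of these ports so that its forward and adjoint bounds both equal the square root of its sensitivity. Then merge the $A$ ports into one port by a direct sum, and likewise the $B$ ports. Squared norms add, so the merged sensitivities are $\sum_kK_{A,k}$ and $\sum_kK_{B,k}$. The merged oracles cost $\Or(1)$ queries to $V$ and $O_D$, and one query to $U_B$, because only the rotations depend on $k$. Proposition~\ref{prop:scalar} now gives the following.

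\begin{thm}\label{thm:function}
Put $K=\alpha_B\sum_k|\varrho_k|\xi_k^2$ and $K'=\sum_k|\varrho_k|/(\alpha_B+\eta_k)$. Then $\braket{c|f(H)|b}$ can be estimated to error $\epsilon$, with probability at least $2/3$, using $\Or(K/\epsilon)$ queries to $U_B$, $\Or((K+K')/\epsilon)$ queries to $V$ and $O_D$, and $\Or(f_0/\epsilon)$ queries to $U_b$ and $U_c$.
\end{thm}

The number of poles does not enter these counts. It does enter the gate count polynomially, through the size of the label register in Remark~\ref{rem:gates}.

\begin{cor}[Fermi--Dirac function]
Let $\alpha_B\beta\ge1$ and $\omega_k=(2k+1)\pi/\beta$. Suppose that $|\Im\braket{\psi|(\I\omega_k-H)^{-1}|\psi}|\le\Gamma\le\beta$ for $\psi\in\{b,c\}$ and all $k\ge0$. Then $\braket{c|(I+e^{\beta H})^{-1}|b}$ can be estimated to error $\epsilon$, with probability at least $2/3$, using
\[
\Or\Big(\frac{\alpha_B\Gamma}{\epsilon}\log\frac{2\beta}{\Gamma}\Big)
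\]
queries to $U_B$. The number of queries to $V$ and $O_D$ has an additional term $\Or(\epsilon^{-1}\log(1/\epsilon))$, and the number of queries to $U_b$ and $U_c$ is $\Or(1/\epsilon)$.
\end{cor}

\begin{proof}
The Matsubara expansion is
\[
\frac1{1+e^{\beta\lambda}}=\frac12+\frac1\beta\sum_{k\ge0}\Big(\frac1{\I\omega_k-\lambda}+\frac1{-\I\omega_k-\lambda}\Big).
\]
Let $f$ be the part of the sum with $k<J=\lceil\alpha_B\beta/\epsilon\rceil$, and let $h$ be the remainder, including the constant. For real $\lambda$ all terms of the sum have the same sign, so $|f|\le1/2$ and $|h|\le1$. The resolvent identity and $\sum_{k\ge J}(2k+1)^{-2}\le1/(4J)$ give
\[
\norm{h(H)-h(A)}\le\frac2\beta\sum_{k\ge J}\frac{\alpha_B}{\omega_k^2}\le\frac{\alpha_B\beta}{2\pi^2J}<\frac\epsilon3 .
\]
We estimate $\braket{c|h(A)|b}$ to error $\epsilon/3$ by amplitude estimation, with $\Or(1/\epsilon)$ queries to $V,O_D,U_b,U_c$. We estimate $\braket{c|f(H)|b}$ to error $\epsilon/3$ by Theorem~\ref{thm:function}, repeating a constant number of times to reduce the failure probability. As in \eqref{eq:ward}, we may take $\xi_k^2=\min(\Gamma/\omega_k,1/\omega_k^2)$. Splitting the sum at $k=\lceil\beta/\Gamma\rceil$ gives $K=\Or(\alpha_B\Gamma\log(2\beta/\Gamma))$. Finally, $K'\le2\sum_{k<J}(\alpha_B\beta+k+1)^{-1}=\Or(\log(1/\epsilon))$.
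\end{proof}

For a bounded spectral function the cost is thus logarithmic in $\beta$. A Hadamard test on a block-encoding of the same function has a cost that is linear in $\beta$.

\section{Discussion}\label{sec:discuss}

We have determined the query complexity of the preconditioned QLSP for each of its three oracles, and that of estimating a matrix element of the inverse for each of its four. In both problems an oracle has to be called about as often as the answer is sensitive to it. The sensitivity is the norm of a forward solution times the norm of an adjoint solution. For a matrix element this product can be far below the bound given by a condition number, and for a Green's function it is the spectral function divided by the broadening.

Our results have several limitations. They assume exact block-encodings and exact rotations, and we have not optimized the constants. The lower bounds are black-box statements, and they do not exclude faster algorithms for a particular Hamiltonian. For general matrix functions we treat only matrix elements, and we prove no lower bound. In particular, we do not improve the Gibbs state preparation of \cite{TAWL}. It would be interesting to find the optimal per-oracle cost of that task.

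\appendix

\section{Lower bounds for matrix elements and Green's functions}\label{app:perturb}

We use the hybrid argument \cite{BBBV}. If an algorithm makes $Q$ queries to $U$, then replacing $U$ by $\wt U$ changes the probability of any event by at most $2Q\norm{U-\wt U}$. Matrices are supplied through the dilation
\[
U(X)=\begin{bmatrix}X&(I-XX^\dagger)^{1/2}\\(I-X^\dagger X)^{1/2}&-X^\dagger\end{bmatrix}.
\]
It satisfies
\begin{equation}\label{eq:dilation}
\norm{U(X)-U(\wt X)}\le3\norm{X-\wt X}\qquad\text{if }\norm X,\norm{\wt X}\le3/4 .
\end{equation}
Indeed, $\norm{S_1^{1/2}-S_2^{1/2}}\le\norm{S_1-S_2}/(2\sqrt s)$ whenever $S_1,S_2\succeq sI$. Here $s=7/16$ and $\norm{S_1-S_2}\le\frac32\norm{X-\wt X}$, so the off-diagonal blocks change by at most $\frac3{\sqrt7}\norm{X-\wt X}$.

\begin{proof}[Proof of Theorem~\ref{thm:element_lower}]
For each oracle we give a smooth family of inputs in which only that oracle varies, by at most $3t$ for small $t>0$. Let $g(t)$ be the matrix element along the family. To first order,
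\[
\mathrm dg=-y^\dagger(\mathrm dB)\,x+(A^\dagger y)^\dagger\,\mathrm d(A^{-1})\,(Ax)+y^\dagger\,\mathrm db+(\mathrm dc)^\dagger x .
\]
For $U_B$ and $U'_A$ we use \eqref{eq:dilation} and the families
\[
B+t\alpha_B\frac{yx^\dagger}{\norm y\norm x},\qquad A^{-1}+t\alpha'_A\frac{(A^\dagger y)(Ax)^\dagger}{\norm{A^\dagger y}\norm{Ax}} .
\]
They give $|g'(0)|=K_B/4$ and $|g'(0)|=K_A/4$. For $U_b$, let $d=e^{\I\varphi}y/\norm y$, with the phase chosen so that $d^\dagger b$ is purely imaginary. The matrix $\Xi=db^\dagger-bd^\dagger+(d^\dagger b)\,bb^\dagger$ is anti-Hermitian, has norm at most $3$, and maps $b$ to $d$. The family $(I\otimes e^{t\Xi})U_b$ therefore gives $|g'(0)|=\norm y=K_b/2$. The oracle $U_c$ is treated in the same way, with $x$ in place of $y$.

In each case take $t=3\epsilon/|g'(0)|$. For small $\epsilon$ the perturbed input still satisfies \eqref{eq:promise}, and $|g(t)-g(0)|>2\epsilon$. The probability that the estimate is within $\epsilon$ of $g(0)$ thus drops from at least $2/3$ to at most $1/3$. The hybrid argument gives $Q\ge1/(18t)\ge K_j/(216\epsilon)$.
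\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:green_lower}]
Write $R=R(z)$. The vectors $x=R\hat a_j^\dagger\ket{\Psi_0}$ and $y=R^\dagger\hat a_i^\dagger\ket{\Psi_0}$ lie in the $(N_e+1)$-electron sector, and $\norm x\norm y=\Gamma_*/\eta$. There is a Hermitian matrix $\Delta$ of norm $1$, supported on their span, with $|y^\dagger\Delta x|=\norm x\norm y$. To construct it, normalize both vectors, adjust a phase so that their inner product is nonnegative, and take the reflection of their span that exchanges them.

Replace $\hat B$ by $\hat B+t\Delta$, where $t=4\epsilon\eta/\Gamma_*\le\eta/4$. The $N_e$-electron sector is unchanged. The new resolvent $\wt R$ has norm at most $1/\eta$, and
\[
\wt R=R+t\wt R\Delta R=R+tR\Delta R+t^2R\Delta\wt R\Delta R .
\]
By the first expression and \eqref{eq:ward}, $\Gamma_i$ and $\Gamma_j$ grow by a factor of at most $(5/4)^2<2$. By the second, $G_{ij}(z)$ changes by at least $t\norm x\norm y(1-t/\eta)\ge3\epsilon$. Since $\norm{\hat B+t\Delta}\le3\alpha_B/4$, the two block-encodings differ by at most $3t/\alpha_B$. The hybrid argument gives $Q\ge\alpha_B/(18t)=\alpha_B\Gamma_*/(72\eta\epsilon)$.
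\end{proof}

\section{Proof of Theorem~\ref{thm:solver_lower}: lower bounds for the solver}\label{app:solver}

Put $a=1/(8\sigma\Lambda)$ and $\tau=\min(\xi,\alpha'_A)/8$. The hypotheses give
\begin{equation}\label{eq:a}
a\le\frac{\alpha_B}8,\qquad\frac1a\le\frac{\min(\Lambda,\alpha'_A)}{32},\qquad\alpha_B\Lambda\ge256 .
\end{equation}
We prove the four terms separately. The two terms for $U'_A$ then combine, since a sum is at most twice the larger term. A coordinate on which $A^{-1}=\tau$ and $B=0$ is called idle. Idle coordinates respect all norm bounds, and we use them to pad dimensions to powers of two.

\vspace{1em}
\noindent\textit{The terms $\Lambda/\xi$ and $\alpha'_A/(\sigma\xi)$.} Let $\gamma=2\xi/\Lambda$ and $\gamma'=\sqrt{1-\gamma^2}\ge1/2$, and take
\[
A^{-1}=\operatorname{diag}\Big(\frac1a,\frac1a,\tau\Big),\qquad B=\operatorname{diag}\Big(\frac2\Lambda-a,\frac2\Lambda-a,0\Big),\qquad b=(\gamma,0,\gamma').
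\]
Then $R=\operatorname{diag}(\frac\Lambda2,\frac\Lambda2,\tau)$, $W^{-1}=\operatorname{diag}(\frac1{16\sigma},\frac1{16\sigma},1)$ and $Rb=(\xi,0,\tau\gamma')$. By \eqref{eq:a} this input is admissible. We modify it in two ways.

First, replace $b$ by $(0,\gamma,\gamma')$. This can be done by a rotation that changes $U_b$ by $\sqrt2\gamma$. The solution becomes $(0,\xi,\tau\gamma')$.

Second, keep $b$, and add $t=16\sigma\xi/\gamma'$ to the $(2,3)$ entry of $A^{-1}$. The third row of $B$ vanishes, so $W$ is unchanged, and $R=W^{-1}A^{-1}$ gains the $(2,3)$ entry $\xi/\gamma'$. Thus $\norm R\le\Lambda$ still holds, and the solution becomes $(\xi,\xi,\tau\gamma')$. Since $t\le32\sigma\xi\le\alpha'_A/8$, Eq.~\eqref{eq:dilation} shows that $U'_A$ changes by at most $96\sigma\xi/\alpha'_A$.

Consider the event that the algorithm reports success and a measurement of its output gives the second coordinate. Its probability is at most $\epsilon^2$ for the original input. For either modified input it is at least $\frac23(0.7-\epsilon)^2>0.3$. The hybrid argument gives $\Omega(\Lambda/\xi)$ queries to $U_b$ and $\Omega(\alpha'_A/(\sigma\xi))$ queries to $U'_A$.

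\vspace{1em}
\noindent\textit{A linear system that computes parity.} For the logarithmic terms we adapt the clock construction of \cite{HHL} and the parity argument of Harrow and Kothari, recorded in \cite{Costa25}. Let $\ell\ge2$ be an integer, and put $\rho=1-1/\ell$ and $k=\lfloor\ell\log_4(1/(64\epsilon))\rfloor=\Omega(\ell\log(1/\epsilon))$. Let $s_{\ell-1},\dots,s_{\ell+k-2}$ be $k$ unknown bits, and set all other $s_t$ to zero. On $\CC^{2\ell+k}\otimes\CC^2$ define
\[
L=\sum_{t=0}^{2\ell+k-2}\ket{t+1}\bra t\otimes\mathrm X^{s_t},\qquad M=\frac{I-\rho L}2,\qquad b_0=\frac1{\sqrt\ell}\sum_{t<\ell}\ket t\ket0 ,
\]
where $\mathrm X$ is the bit flip. The matrix $M$ has an exact block-encoding with factor $1$ that makes one query to the bits. Its only eigenvalue is $1/2$, and $\norm{M^{-1}}\le2\ell$. The Neumann series gives
\[
M^{-1}b_0=\sum_t\phi_t\ket t\ket{s_0\oplus\dots\oplus s_{t-1}},\qquad\phi_t=\frac2{\sqrt\ell}\sum_{t'=0}^{\min(t,\ell-1)}\rho^{\,t-t'} .
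\]
The amplitudes $\phi_t$ do not depend on the bits. Since $1/4\le\rho^\ell\le1/e$, for $t\ge\ell-1$ we have
\[
\phi_t=2\sqrt\ell\,(1-\rho^\ell)\rho^{\,t-\ell+1}\ge\sqrt\ell\;4^{-(t-\ell+1)/\ell}.
\]
Summing over the $\ell$ sites starting at $\ell-1$ gives $\norm{M^{-1}b_0}\ge\ell/4$. Call the $\ell$ sites starting at $\ell+k-1$ final. On these sites the qubit equals the parity of the bits. Their part of $M^{-1}b_0$ has norm at least $\ell\,4^{-k/\ell}/4\ge16\ell\epsilon\ge8\epsilon\norm{M^{-1}b_0}$.

Suppose now that we have matrices $A_0,B_0$ that respect the bounds $\alpha'_A,\alpha_B,\Lambda,\sigma$, and a unit right-hand side $b_1$ that does not depend on the bits. Suppose that the solution $x_0$ has norm at least $\Lambda/16$, and that this norm does not depend on the bits. Suppose also that one block of $x_0$ is a multiple of $M^{-1}b_0$ and carries at least half of the squared norm. Append an idle coordinate, and take $b=\gamma b_1\oplus\sqrt{1-\gamma^2}$ with $\gamma=\xi/\norm{x_0}\le1$. The solution then has norm between $\xi$ and $\sqrt2\xi$, so the input is admissible.

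On the final sites, the normalized solution has norm at least $4\epsilon$ with the correct parity, and norm zero with the wrong one. For the output of the solver, these norms are at least $3\epsilon$ and at most $\epsilon$. Measure the output, answer with the qubit if the solver succeeded and the site is final, and otherwise guess at random. This computes the parity with probability strictly above $1/2$ for every string of bits.

The acceptance probability of a $Q$-query algorithm is a polynomial of degree at most $2Q$ in the bits \cite{BBCMW}. A polynomial of degree less than $k$ has zero correlation with parity. Hence $Q\ge k/2=\Omega(\ell\log(1/\epsilon))$. It remains to place $M$ inside one oracle at a time.

\vspace{1em}
\noindent\textit{The term $\alpha_B\Lambda\log(1/\epsilon)$.} Let $\ell=\lfloor\alpha_B\Lambda/4\rfloor$, and take
\[
A_0=aI,\qquad B_0=\frac{2\ell}\Lambda M-aI,\qquad b_1=b_0 .
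\]
Since $2\ell/\Lambda+a\le\alpha_B$, the matrix $B_0$ has a block-encoding with factor $\alpha_B$ that makes one query to the bits. The other oracles make none. We have $R=\frac\Lambda{2\ell}M^{-1}$, so that $\norm R\le\Lambda$, $\norm{W^{-1}}=a\norm R\le1/\sigma$ and $\norm{x_0}\ge\Lambda/8$. The reduction gives $\Omega(\alpha_B\Lambda\log(1/\epsilon))$ queries to $U_B$.

\vspace{1em}
\noindent\textit{The term $(\alpha'_A\alpha_B/\sigma)\log(1/\epsilon)$.} Let $\ell=\lfloor\alpha'_A\alpha_B/(64\sigma)\rfloor\ge2$ and $\vartheta=32\ell\sigma/\alpha_B\le\alpha'_A/2$, and take
\[
A_0^{-1}=\begin{bmatrix}-I/\alpha_B&I/a\\-\vartheta M&-I/a\end{bmatrix},\qquad B_0=\begin{bmatrix}\alpha_BI&0\\0&aI\end{bmatrix},\qquad b_1=\begin{bmatrix}0\\b_0\end{bmatrix}.
\]
The first matrix is invertible because $I/\alpha_B+\vartheta M$ is. Its four blocks have total weight at most $3/a+\vartheta\le\alpha'_A$. It therefore has a block-encoding with factor $\alpha'_A$ that makes one query to the bits, and the other oracles make none. Direct multiplication gives
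\[
W=\begin{bmatrix}0&I\\-32\ell\sigma M&0\end{bmatrix},\qquad R=W^{-1}A_0^{-1}=\begin{bmatrix}I/\alpha_B&\frac\Lambda{4\ell}M^{-1}\\-I/\alpha_B&I/a\end{bmatrix}.
\]
Hence $\norm{W^{-1}}\le\max(1,\frac1{16\sigma})\le1/\sigma$ and $\norm R\le\Lambda/2+3/a\le\Lambda$. The solution is $x_0=(\frac\Lambda{4\ell}M^{-1}b_0,\ b_0/a)$. Its first block has norm at least $\Lambda/16$, and by \eqref{eq:a} its second block has norm at most $\Lambda/32$. The reduction gives $\Omega((\alpha'_A\alpha_B/\sigma)\log(1/\epsilon))$ queries to $U'_A$. This completes the proof. \qed

\end{document}
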